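\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}

\def\GL{\mathrm{GL}}
\def\SL{\mathrm{SL}}
\def\Gal{\mathrm{Gal}}
\def\F{\mathbf F}
\def\Q{\mathbf Q}
\def\Z{\mathbf Z}
\def\Qbar{\overline{\Q}}
\def\rhobar{\overline{\rho}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conj}{Conjecture}

\begin{document}

\title{Mod $p$ representations and minimal conductors:\\ a proof by hand}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For $p=2$, $3$ and $5$, Calegari found a surjective mod $p$ representation
which comes from an elliptic curve, but from none whose conductor is the Serre
level times a power of $p$. His proof depends on machine computations. We give
a short proof which can be checked by hand. It rests on the cubes modulo $31$,
the squares modulo $13$, and the fact that an elliptic curve over $\F_{11}$ has
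fewer than $25$ points.
\end{abstract}

\section{Introduction}

The $p$-torsion of an elliptic curve $E/\Q$ affords a representation
$$\rhobar_{E,p}: \Gal(\Qbar/\Q) \rightarrow \GL_2(\F_p).$$
Its determinant is the cyclotomic character, by the Weil pairing, and it is
modular, because every elliptic curve over $\Q$ is modular \cite{BCDT}. For
$p\le 5$ there is a converse: all modular representations
$\rhobar$ into $\GL_2(\F_p)$ with cyclotomic determinant are of this form (see
\cite{Rubin} and \cite[Theorem 1.1]{Cal}). Calegari \cite[Theorem 2.1]{Cal}
showed that it may nevertheless be impossible to choose $E$ so that its
conductor agrees, away from $p$, with the Serre level of $\rhobar$. The purpose
of this note is to give a simpler proof of that theorem, which is restated
below as Theorem~\ref{theorem:small}.

The three arguments in \cite{Cal} are computational. For $p=2$, an index form
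equation is reduced, with the help of congruences, to finding the rational
points of a Mordell curve, which is done with {\tt mwrank}. For $p=3$ and $p=5$,
all elliptic curves of the eligible conductors are listed. When $p=3$ this
requires modular symbols at levels up to $3^5\cdot 353=85779$.

We use different examples, for which there are no curves to list and no
Diophantine equations to solve. For $p=2$ and $p=3$, the restriction of
$\rhobar$ to one ramified prime $q$ forces the prime-to-$q$ part of the
discriminant to be a non-cube, respectively a non-square, modulo $q$. We arrange
that the sign and all the permitted prime factors of this number are cubes,
respectively squares. Some other prime must then divide the discriminant.

Obstructions by power residues are a classical tool for Thue and Thue--Mahler
equations. The closest work known to us is that of Bennett and Dahmen
\cite{BD}, who relate elliptic curves with given $p$-torsion to Klein forms, and
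find local obstructions to the Thue--Mahler equations of certain families of
such forms. Our argument needs no parametrization of the curves with given
$p$-torsion. The unit part of the discriminant also occurs, for another purpose,
in the symplectic criteria of Freitas and Kraus \cite{FK}.

For $p=5$ we adapt an argument of Calegari \cite[\S3]{Cal} for $p=7$ and
Dieulefait \cite{Die} for $p>7$. They use an unramified prime at which the trace
of Frobenius is not that of any elliptic curve over the residue field. We use the
Frobenius element itself in place of its trace. That rational torsion can force
bad reduction is well known; see \cite{LM} for a recent study.

\section{Small $p$}

The Serre level $N(\rhobar)$ is the prime-to-$p$ Artin conductor of $\rhobar$.
We need to know only that its prime divisors are the primes $\ell\neq p$ at
which $\rhobar$ is ramified.

\begin{theorem}[Calegari]\label{theorem:small}
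For each $p\in\{2,3,5\}$ there is a surjective modular representation
$$\rhobar:\Gal(\Qbar/\Q)\rightarrow\GL_2(\F_p),$$
with cyclotomic determinant, such that no elliptic curve $A/\Q$ with
$\rhobar_{A,p}\simeq\rhobar$ has conductor of the form $p^nN(\rhobar)$.
\end{theorem}

In each case we take $\rhobar=\rhobar_{E,p}$ for an explicit curve $E$, so
$\rhobar$ is modular and has cyclotomic determinant.
Theorems~\ref{theorem:2}, \ref{theorem:3} and~\ref{theorem:5} show that $\rhobar$
is surjective, and that every $A$ as above has bad reduction at a prime not
dividing $pN(\rhobar)$. Together they prove Theorem~\ref{theorem:small}.

Like Calegari's example, our example for $p=3$ refutes the following conjecture,
which we take from \cite[Conjecture 1]{Cal}.

\begin{conj}[Lario, Rio]
Suppose that an irreducible representation
$\Gal(\Qbar/\Q)\rightarrow\mathrm{PGL}_2(\F_3)$ has lifts to $\GL_2(\F_3)$ with
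cyclotomic determinant, and let $N$ be the least of their Serre levels. Then one
of these lifts comes from an elliptic curve of conductor $3^nN$, for some $n$.
\end{conj}

Indeed, let $\rhobar$ and $S=\{3,13,233\}$ be as in Theorem~\ref{theorem:3}.
The lifts in question of the projectivization of $\rhobar$ are the twists
$\rhobar\otimes\chi$ with $\chi^2=1$. Removing the components of the Dirichlet
character $\chi$ at primes outside $S$ removes those primes from the level and
leaves the rest of the level unchanged. So the prime factors of $N$ lie in $S$,
and the conjecture gives a curve $A$, with good reduction outside $S$, such that
$\rhobar_{A,3}\simeq\rhobar\otimes\chi$ for some $\chi$. This $\chi$ is
unramified outside $S$, since $\rhobar$ and $\rhobar_{A,3}$ are. The twist of
$A$ by $\chi$ then contradicts Theorem~\ref{theorem:3}.

\subsection{A local lemma}

Write $\Delta_A$ for the minimal discriminant of an elliptic curve $A/\Q$, and
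$c_4,c_6$ for the usual invariants of a minimal equation. Let $I_\ell$ be the
inertia group at $\ell$, and normalize the valuation $v_\ell$ on $\Qbar_\ell$ by
$v_\ell(\ell)=1$. Irreducible always means irreducible over $\F_p$. We use three
textbook facts, in which $\ell\ne p$.

\begin{enumerate}
\item[(a)] If $A$ has good reduction over a finite extension of $\Q_\ell$, then
over that field $A[p]$ is unramified, and reduction identifies it as a Galois
module with the $p$-torsion of the reduced curve \cite[VII, \S\S3--4]{AEC}.

\item[(b)] If $v_\ell(j_A)<0$, then over $\Q_\ell$ the curve $A$ is a quadratic
twist of a Tate curve $\Qbar_\ell^\times/t^{\Z}$, where
$t\,j_A\in 1+\ell\Z_\ell$. The twist is unramified if the reduction is
multiplicative (that is, if $\ell\mid\Delta_A$ and $\ell\nmid c_4$), and trivial
if it is split multiplicative \cite[V, \S\S3--5]{ATAEC}. In particular $I_\ell$
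preserves a line in $A[p]$. In the multiplicative case its image is trivial if
$p\mid v_\ell(\Delta_A)$, and has order $p$ otherwise.

\item[(c)] If $\rhobar_{A,p}$ is irreducible and its image contains an element
of order $p$, then it is surjective. For this element is a transvection, and by
irreducibility it has a conjugate in the image which fixes a different line.
The two generate $\SL_2(\F_p)$, and the determinant is onto. (See
\cite[Proposition 15]{Serre}.)
\end{enumerate}

\begin{lemma}\label{lemma:local}
Let $(p,q,m)$ be $(2,31,3)$ or $(3,13,2)$. Let $A/\Q$ be an elliptic curve such
that $I_q$ acts irreducibly on $A[p]$, and write $\Delta_A=q^du_A$ with
$q\nmid u_A$. Then the Galois module $A[p]$ determines whether or not $u_A$ is an
$m$th power modulo $q$.
\end{lemma}

\begin{proof}
Fix $\pi$ with $\pi^{12}=q$. The field $F=\Q_q(\pi)$ has residue field $\F_q$
and does not depend on $A$. We show that the answer is decided by whether $A[p]$
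is reducible as a Galois module over~$F$.

By (b), the numbers $j_A=c_4^3/\Delta_A$ and $j_A-1728=c_6^2/\Delta_A$ are
integral at $q$. Hence
\begin{equation}\label{eq:model}
y^2=x^3+ax+b,\qquad a=-\frac{c_4}{48\,\pi^{4d}},\quad
b=-\frac{c_6}{864\,\pi^{6d}},
\end{equation}
is an integral model of $A$ over $\Q_q(\pi^d)\subseteq F$. Its discriminant is
$u_A$, so it has good reduction.

Suppose that $m\mid d$. As $12=2pm$, we have $(\pi^d)^{2p}=q^{d/m}\in\Q$. By (a)
and Kummer theory, $I_q$ then acts on $A[p]$ through a cyclic group of order
dividing $2p$. A generator $g$ satisfies $(g^2-1)^p=g^{2p}-1=0$, so it has an
eigenvalue $\pm1$, contrary to irreducibility. Thus $m\nmid d$.

Let $p=2$. Then $v_q(a)=v_q(c_4)-d/3$ cannot be zero, so (\ref{eq:model})
reduces to $y^2=x^3+\bar b$ over $\F_{31}$, and
$u_A\equiv-432\,\bar b^2=4^3\,\bar b^2$. By (a), $A[2]$ is reducible over $F$
exactly when $x^3+\bar b$ has a root in $\F_{31}$, that is, when $u_A$ is a
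cube modulo $31$.

Let $p=3$. Then $v_q(b)=v_q(c_6)-d/2$ cannot be zero, so (\ref{eq:model})
reduces to $y^2=x^3+\bar ax$ over $\F_{13}$, and
$u_A\equiv-64\,\bar a^3=\bar a^3$. The four lines in the $3$-torsion correspond
to the roots of the division polynomial
$$3x^4+6\bar ax^2-\bar a^2=3(x^2-5\bar a)(x^2-6\bar a)\in\F_{13}[x].$$
Neither $5$ nor $6$ is a square modulo $13$. So by (a), $A[3]$ is reducible over
$F$ exactly when $\bar a$ is a non-square, that is, when $u_A$ is a non-square
modulo $13$.
\end{proof}

\subsection{$p=2$}

\begin{theorem}\label{theorem:2}
Let $E$ be the curve $y^2=x^3-62x+527$, and let $S=\{2,31,139\}$. Then
$\rhobar=\rhobar_{E,2}$ is surjective and unramified outside $S$, but it comes
from no elliptic curve with good reduction outside $S$.
\end{theorem}

\begin{proof}
We have $527=17\cdot31$, $c_4=2^5\cdot3\cdot31$, and
$$\Delta_E=-2^4\cdot31^2\,(27\cdot17^2-32\cdot31)
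=-2^4\cdot7^2\cdot31^2\cdot139.$$
By (a) and (b), $\rhobar$ is unramified outside $S$, in particular at $7$, and
$\rhobar(I_{139})$ has order $2$. The cubic is Eisenstein at $31$, so $I_{31}$
fixes none of its roots and acts irreducibly on $E[2]$. By (c), $\rhobar$ is
surjective.

The nonzero cubes modulo $31$ are $\pm1,\pm2,\pm4,\pm8,\pm16$. They include
$-1$, $2$ and $139\equiv-16$, but not $7$. Hence
$u_E=-2^4\cdot7^2\cdot139$ is not a cube modulo $31$. If $A$ has good reduction
outside $S$, then $u_A=\pm2^r139^s$ is a cube modulo $31$. By
Lemma~\ref{lemma:local}, $A[2]\not\simeq E[2]$.
\end{proof}

\subsection{$p=3$}

\begin{theorem}\label{theorem:3}
Let $E$ be the curve $y^2+xy+y=x^3-x^2+46x-503$, and let $S=\{3,13,233\}$. Then
$\rhobar=\rhobar_{E,3}$ is surjective and unramified outside $S$, but it comes
from no elliptic curve with good reduction outside $S$.
\end{theorem}

\begin{proof}
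Here $(b_2,b_4,b_6)=(-3,93,-2011)$, so that $c_4=-3^2\cdot13\cdot19$,
$c_6=3^4\cdot13^2\cdot31$, and
$$\Delta_E=-\frac{3^6\cdot13^3\,(19^3+13\cdot93^2)}{1728}
=-2^3\cdot3^3\cdot13^3\cdot233.$$
By (a) and (b), $\rhobar$ is unramified outside $S$, in particular at $2$, and
$\rhobar(I_{233})$ has order $3$. In the model $y^2=x^3+\alpha x+\beta$ with
$\alpha=-c_4/48$ and $\beta=-c_6/864$, we have $v_{13}(\alpha)=1$ and
$v_{13}(\beta)=2$. The Newton polygon of the division polynomial
$3x^4+6\alpha x^2+12\beta x-\alpha^2$ shows that all its roots have valuation
$1/2$. So $I_{13}$ fixes none of them, and acts irreducibly on $E[3]$. By (c),
$\rhobar$ is surjective.

The nonzero squares modulo $13$ are $\pm1,\pm3,\pm4$. They include $-1$, $3$ and
$233\equiv-1$, but not $2$. Hence $u_E=-2^3\cdot3^3\cdot233$ is not a square
modulo $13$. If $A$ has good reduction outside $S$, then $u_A=\pm3^r233^s$ is a
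square modulo $13$. By Lemma~\ref{lemma:local}, $A[3]\not\simeq E[3]$.
\end{proof}

\subsection{$p=5$}

\begin{theorem}\label{theorem:5}
Let $E$ be the curve $y^2+xy=x^3+11^5$. Then $\rhobar=\rhobar_{E,5}$ is
surjective and unramified at $11$, but it comes from no elliptic curve with good
reduction at $11$.
\end{theorem}

\begin{proof}
We have $c_4=1$ and $\Delta_E=1/j_E=-11^5M$, where $M=1+432\cdot11^5$. Since
$M\equiv8\pmod{25}$, while fifth powers are $\equiv 0,\pm1,\pm7$, there is a
prime $\ell\mid M$ with $5\nmid v_\ell(\Delta_E)$. Clearly $\ell\neq5$, so
$\rhobar(I_\ell)$ has order $5$ by (b). The reduction of $E$ modulo $2$ has four
points, so Frobenius at $2$ has characteristic polynomial $T^2+T+2$. This is
irreducible modulo $5$. By (c), $\rhobar$ is surjective.

Modulo $11$ the equation becomes $y(y+x)=x^3$, so the reduction is split
multiplicative. By (b), the Tate parameter $t$ lies in
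$(-11)^5(1+11\Z_{11})$, and is therefore a fifth power in $\Q_{11}$. As
$\Q_{11}$ also contains the fifth roots of unity, $\rhobar$ is trivial on the
whole decomposition group at $11$. By (a), a curve giving rise to $\rhobar$ and
having good reduction at $11$ would have at least $25$ points over $\F_{11}$.
But a Weierstrass cubic over $\F_{11}$ has at most $2\cdot11+1=23$ points.
\end{proof}

This completes the proof of Theorem~\ref{theorem:small}.

\section{Large $p$}

We end with a remark which is not needed above. For $p\ge7$, irreducible
representations with the property in Theorem~\ref{theorem:small} are given in
\cite[\S3]{Cal} and \cite{Die}. Their argument, applied to curves of the shape
used for $p=5$, gives surjective ones. Thus Theorem~\ref{theorem:small} holds
for every prime.

\begin{theorem}
Let $p\ge7$, and let $E$ be the curve $y^2+xy=x^3+2^p$. Then $\rhobar_{E,p}$ is
surjective and unramified at $2$, but it comes from no elliptic curve with good
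reduction at $2$.
\end{theorem}

\begin{proof}
Again $c_4=1$, so $E$ is semistable, and $\Delta_E=-2^p(1+432\cdot2^p)$. For
$p\ge11$, the mod $p$ representation of any semistable elliptic curve over $\Q$
is surjective \cite[Theorem 4]{Mazur}. For $p=7$ we use (b) and (c): the number
$1+432\cdot2^7=55297$ is prime to $7$ and lies strictly between $4^7$ and $5^7$,
and Frobenius at $3$ has characteristic polynomial $T^2-T+3$, which is
irreducible modulo $7$.

The reduction at $2$ is split multiplicative, and the Tate parameter lies in
$2^p\Z_2^\times$, so it is a $p$th power. Thus $E[p]$ is unramified at $2$ and
has a nonzero point over $\Q_2$. By (a), this cannot hold for a curve with good
reduction at $2$, which has at most $5$ points over $\F_2$.
\end{proof}

\end{document}
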